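# Exact large-deviation asymptotics for the minimum in the simplest random optimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimum over the sphere of a random quadratic plus a random linear form in $N$ variables, that is, the ground state energy of the spherical spin glass in a random field. We obtain its probability density up to a factor $1+o(1)$ at every value of the energy per spin, without replicas. Below the Dembo–Zeitouni threshold energy we prove the pre-exponential factor predicted by Fyodorov and Le Doussal. We also show that its discrepancy by a factor of two at zero field is resolved by an error-function crossover. Above the threshold the factor is stretched exponential, of the form $CN^{83/96}\exp(c_1N^{1/2}-c_2N^{1/4})$, and we compute all three constants. Finally we treat the threshold itself and the energies at which the speed-$N$ rate is infinite.

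## 1. Introduction

Minimizing a quadratic polynomial on a sphere is the trust region subproblem of optimization theory. With Gaussian coefficients it is also the ground state problem of the spherical spin glass [4] in a random magnetic field. We write the minimum as $E_{min}=-NM$, where

$$M=\max_{|x|=1}\Big\{\tfrac12x^TWx+h^Tx\Big\}.\tag{1}$$

Here $W$ is an $N\times N$ GOE matrix with weight $e^{-N\,\mathrm{Tr}W^2/4}$. The components of $h$ are independent of $W$ and of each other, centred Gaussian with variance $\Gamma/N$, where $\Gamma>0$. We denote the density of $M$ by $p_N(m)$ and put

$$\tau=\frac{\Gamma}{1+\Gamma},\qquad m_L=1+\frac\tau2 .$$

The sign $\sim$ means that the ratio of the two sides tends to one.

Fyodorov and Le Doussal [1] studied the large deviations of $M$ with the replica trick. In our notation their prediction is

$$p_N^{RS}(m)=\sqrt{\frac{2N}{\pi[(1+\tau)\alpha^2-1]}}\;e^{-N\mathcal L_1(m)},\qquad \alpha=\frac{m+\sqrt{m^2-1-\tau}}{1+\tau},\tag{2}$$

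$$\mathcal L_1=\tfrac14\big[(1-\tau^2)\alpha^2-\alpha^{-2}\big]-\tfrac\tau2-\ln\big(\alpha\sqrt{1-\tau}\big).\tag{3}$$

They noticed that as $\Gamma\to0$ this is twice the known result for the largest GOE eigenvalue, and left the discrepancy open.

Dembo and Zeitouni [2] then proved a large deviation principle at speed $N$. The rate is $\mathcal L_1$ for $m\ge m_L$ and is infinite for $m\le1$. For $1<m<m_L$ it is

$$\mathcal L_2=\eta-\tfrac14\eta^2-\tfrac12\ln\eta-\tfrac34,\qquad \eta=2(m-1)/\Gamma.\tag{4}$$

Lacroix-A-Chez-Toine, Fyodorov and Le Doussal [3] recovered (4) by breaking replica symmetry, and anticipated a higher speed for $m\le 1$. Rate functions are now available for more general spin glasses [3, 8], and the typical fluctuations of (1) at $\Gamma$ of order $N^{-1/3}$ were described in [5, 6, 7]. To our knowledge, however, the prefactor in (2) has not been proved, and no prefactor has been proposed for (4).

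Our first goal is to prove (2) for $m>m_L$, uniformly down to zero field. The result (10) contains an extra factor which passes from $1/2$ to $1$ when $\Gamma$ is of order $1/N$. The window of width $N^{-1/3}$ around $m_L$ is described by (13).

Our second and principal goal is the range $m<m_L$. For $1<m<m_L$ we prove

$$p_N(m)\sim C\,N^{83/96}\exp\Big\{-N\mathcal L_2(m)+\tfrac23(N\Lambda^3)^{1/2}-\tfrac23(N\Lambda^3)^{1/4}\Big\},\tag{5}$$

with $\Lambda$ and $C$ given in (35) and (36). This is a special case of a formula (33) valid for all $m<m_L$. That formula also shows that the speed is $N\ln N$ at $m=1$ and $N^2$ for $m<1$.

Section 2 derives an exact expression for $p_N$, and Section 3 analyses it for $m\ge m_L$. Section 4 treats the random matrix average needed for $m<m_L$, and Section 5 draws the consequences. Section 6 lists open problems.

## 2. The Lagrange multiplier as a coordinate. Exact relation to random matrices

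A stationary point of (1) satisfies $(t-W)x=h$ for some multiplier $t$. The value at $x$ exceeds the value at another unit vector $x'$ by $\frac12(x-x')^T(t-W)(x-x')$. Let $\lambda_1$ be the largest eigenvalue of $W$. Almost surely $|(t-W)^{-1}h|$ decreases strictly from $\infty$ to $0$ on $t>\lambda_1$. So exactly one stationary point has $t>\lambda_1$, and it is the maximizer [9]. With $b=h^Tx$ we have $M=(t+b)/2$.

For fixed $W$, the map $(x,t)\mapsto h=(t-W)x$ therefore sends $S^{N-1}\times(\lambda_1,\infty)$ injectively onto a set of full measure. Its Jacobian is $\det(t-W')$, where $W'$ is the compression of $W$ to $x^\perp$. By rotational invariance we may take $x=e_1$, so that

$$W=\begin{pmatrix}t-b&v^T\\ v&W'\end{pmatrix},\qquad h=\begin{pmatrix}b\\-v\end{pmatrix}.$$

The condition $t>\lambda_1$ becomes $W'<t$ and $v^T(t-W')^{-1}v<b$.

Put $n=N-1$. The two Gaussian weights containing $v$ multiply to $[N/2\pi(1+\Gamma)]^{n/2}$ times a Gaussian density of variance $\tau/N$. Hence the joint density of the multiplier and $M$ is

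$$q_N(t,m)=B_N\,e^{-N[(t-m)^2+b^2/2\Gamma]}\,\Psi(t,b/\tau),\qquad b=2m-t,\tag{6}$$

and $p_N(m)=\int q_N(t,m)\,dt$. Here

$$\Psi(t,\mu)=\mathbb E\big[\det(t-W')\,\mathbf 1\{W'<t\}\,\mathbf 1\{g^T(t-W')^{-1}g<N\mu\}\big],\tag{7}$$

where $W'$ is $n\times n$ with weight $e^{-N\mathrm{Tr}W'^2/4}$ and $g$ is an independent standard Gaussian vector. The constant is

$$B_N=\frac{N|S^{n}|}{\pi\sqrt{2\Gamma}}\Big(\frac N{2\pi(1+\Gamma)}\Big)^{n/2}\sim\frac N{\pi\sqrt\tau}\Big(\frac e{1+\Gamma}\Big)^{N/2},\tag{8}$$

uniformly in $\Gamma$. Formula (6) is an explicit instance of the Kac–Rice expression for the density of a Gaussian maximum due to Azaïs and Wschebor [10].

Before integration over $v$ and $W'$, the density is the product of a Gaussian, of $\det(t-W')$ and of the indicator of the convex set $\{t-W>0\}$. Each factor is log-concave in $(t,m,v,W')$. By Prékopa's theorem [11], *$q_N$ and $p_N$ are log-concave for every $N$ and $\Gamma$*. For the largest eigenvalue this type of argument appears in [12].

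Log-concavity replaces all tail estimates in Laplace's method, through the following rule.

**(LC)** *If log-concave functions $f_N$ on $\mathbb R$ converge almost everywhere to $f$, and $0<\int f<\infty$, then they converge in $L^1$.*

Indeed, take three points of convergence at which $f>0$. Extrapolating the two chords of $\ln f_N$ gives locally uniform upper bounds. A further point on each side, where $f$ is smaller, gives uniform exponential decay. Dominated convergence then applies.

## 3. Large deviations I: the replica-symmetric range and its boundary

### 3.1 The pre-exponential factor and the factor of two

Let $t=\lambda+1/\lambda$, with $\lambda$ in a compact subset of $(1,\infty)$. The logarithmic potential of the semicircle law at $t$ is $\Omega(t)=\ln\lambda+1/(2\lambda^2)$. The Plancherel–Rotach asymptotics give

$$\mathbb E\det(t-W')=N^{-n/2}He_n(\sqrt N t)\sim e^{N\Omega(t)}/\sqrt{\lambda^2-1}.\tag{9}$$

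Fix a small $\epsilon>0$. Outside an event of probability at most $e^{-cN}$ we have $W'<2+\epsilon$ and $|N^{-1}g^T(t-W')^{-1}g-1/\lambda|<\epsilon$. This follows from Gaussian concentration of the top eigenvalue and of Lipschitz linear statistics [13], and from Bernstein's inequality in $g$.

Concentration applied to $\ln\max(|t-\cdot|,\epsilon)$ also gives $\mathbb E\det(t-W')^2\le e^{2N\Omega+o(N)}$. By Cauchy–Schwarz the exceptional event is negligible in both (7) and (9). Thus $\Psi(t,\mu)/\mathbb E\det(t-W')$ tends to $1$ if $\liminf(\mu-1/\lambda)>0$, and to $0$ if $\limsup(\mu-1/\lambda)<0$.

Now let $\Gamma>0$ and $m$ depend on $N$, staying bounded, with $m-m_L$ bounded below by a positive constant. Passing to a subsequence, assume that both converge and that $N\tau\to\gamma\in[0,\infty]$. The exponent in (6) is $N\varphi(t)$, where

$$\varphi=\tfrac12-\tfrac12\ln(1+\Gamma)+\Omega(t)-(t-m)^2-\frac{b^2}{2\Gamma},\qquad \varphi'=\frac b\tau-\lambda,\qquad \varphi''=-\frac1\tau-\frac{\lambda^2}{\lambda^2-1}.$$

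The saddle point solves $2m=(1+\tau)\lambda+1/\lambda$. So $\lambda=\alpha>1$, and there $\varphi=-\mathcal L_1$.

Set $t=\alpha+1/\alpha-u\sqrt{\tau/N}$, so that $b/\tau=\alpha+u/\sqrt{N\tau}$. Since $\varphi'''$ is bounded, for almost every $u$

$$\sqrt{\frac\tau N}\,q_N=\frac{\sqrt N\,e^{-N\mathcal L_1}}{\pi\sqrt{\alpha^2-1}}\Big[e^{-\kappa u^2/2}\,\mathbf 1\{u>-\sqrt\gamma\,(\alpha-1/\alpha)\}+o(1)\Big],\qquad\kappa=1+\frac{\tau\alpha^2}{\alpha^2-1}.$$

By (LC) we may integrate over $u$. If $\gamma=\infty$ we get (2). If $\gamma<\infty$, then $\tau\to0$, $\kappa\to1$ and $\alpha-1/\alpha\sim2\sqrt{m^2-1}$. Both cases are contained in our first result, in which $\Phi$ is the standard normal distribution function:

$$\boxed{\,p_N(m)\sim\Phi\Big(2\sqrt{N\Gamma(m^2-1)}\Big)\;p_N^{RS}(m)\,}\tag{10}$$

*This holds uniformly for $0<\Gamma\le1/\epsilon$ and $m_L+\epsilon\le m\le1/\epsilon$, for any $\epsilon>0$.*

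For fixed $\Gamma$ this proves the prediction of [1]. For $N\Gamma\to0$ it supplies the missing factor $1/2$. The scenario proposed in [1] placed the crossover at $\Gamma$ of order $N^{-1/3}$. At fixed $m$ it occurs already at order $1/N$, which is the first stage of topology trivialization found there.

### 3.2 The crossover at the threshold

Let $\lambda_1>\dots>\lambda_N$ be the eigenvalues of $W$. By their joint law, $\lambda_1$ has density

$$\tfrac12|S^n|(N/2\pi)^{n/2}(N/4\pi)^{1/2}e^{-Nt^2/4}\,\Psi(t,\infty).$$

Given $\lambda_1=t$, the other eigenvalues are those of $W'$ weighted by $\det(t-W')\mathbf 1\{W'<t\}$. So (6) can be rewritten as

$$p_N(m)=\sqrt{\frac{8N}{\pi\tau}}\,(1+\Gamma)^{-N/2}\;\mathbb E\Big[e^{NA(\lambda_1)}\,\mathbf 1\Big\{\frac1N\sum_{j\ge2}\frac{g_j^2}{\lambda_1-\lambda_j}<\frac{2m-\lambda_1}\tau\Big\}\Big],\tag{11}$$

where $A(t)=t^2/4-(t-m)^2-(2m-t)^2/2\Gamma$.

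Put $\chi_j=N^{2/3}(\lambda_j-2)$ and $\Xi_N=\sum_{j\ge2}g_j^2/(\chi_1-\chi_j)-N^{1/3}$. Sums of this kind were studied in [6, 7]. We need convergence jointly with $\chi_1$, so we include an argument.

For $R\ge2$ let $\mathsf m_R=\sum_j(iR-\chi_j)^{-1}-N^{1/3}$. By [14, Theorem 1.1], for small $\epsilon$ the empirical Stieltjes transform at $2+i\epsilon$ is within $C/(N\epsilon)$ of the semicircle one in $L^2$. Hence $\limsup_N\mathbb E|\mathsf m_R+\sqrt{iR}|^2\le C/R^2$. The imaginary part gives $\limsup_N\mathbb E\sum_j(R^2+\chi_j^2)^{-1}\le CR^{-1/2}$. Now

$$\Xi_N=\mathrm{Re}\,\mathsf m_R+\sum_j\Big(\frac{g_j^2\,\mathbf 1_{j\ge2}}{\chi_1-\chi_j}+\frac{\chi_j}{R^2+\chi_j^2}\Big).\tag{12}$$

On the event $|\chi_1|\le R$, consider the terms with $\chi_j<-R^4$. Given the eigenvalues, their sum has mean $O(R\sum\chi_j^{-2})$ and variance $O(\sum\chi_j^{-2})$. Over these indices $\limsup_N\mathbb E\sum\chi_j^{-2}=O(R^{-2})$.

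So, up to an error which vanishes in probability as $N\to\infty$ and then $R\to\infty$, we may drop these terms and replace $\mathrm{Re}\,\mathsf m_R$ by $-\sqrt{R/2}$. For fixed $R$ what remains converges in law, jointly with $\chi_1$, to the same expression in the Airy$_1$ point process. Hence $(\chi_1,\Xi_N)$ converges in law to $(\chi,\Xi)$. Here $\chi$ has the GOE Tracy–Widom law, and $\Xi$ is the limit in probability of the truncated expressions.

The variable $\Xi$ has no atoms, as one sees by conditioning on everything except $g_2$. Also $\mathbb P(\Xi<\nu)>0$ for every $\nu$. Indeed, $\Xi-\sum_{j=2}^Jg_j^2/(\chi_1-\chi_j)$ tends to $-\infty$ with $J$, and it is independent of $g_2,\dots,g_J$, which can be arbitrarily small.

Finally, $\chi_1$ has a log-concave law by the argument of Section 2, and its limit has superexponential tails. So each of its exponential moments is bounded as $N\to\infty$.

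Take $m=m_L+\frac12\tau\nu N^{-1/3}$. The function $A$ is a concave quadratic with $A'(2)=\nu N^{-1/3}$, and

$$A(2)-\tfrac12\ln(1+\Gamma)=-\mathcal L_2(m)-\frac{\nu^3}{6N}+O(N^{-4/3}).$$

Passing to the limit in (11) gives, *for fixed $\Gamma>0$ and $\nu\in\mathbb R$,*

$$\boxed{\,p_N(m)\sim\sqrt{\frac{8N}{\pi\tau}}\;e^{-N\mathcal L_2(m)-\nu^3/6}\;\mathbb E\big[e^{\nu\chi}\,\mathbf 1\{\Xi<\nu\}\big]\,}\tag{13}$$

where $\mathcal L_2$ is defined by (4) on both sides of $m_L$.

## 4. The GOE against a wall: quantitative considerations

For $m<m_L$ the integral over $t$ will be dominated by $t<2$. We shall see that the constraint in (7) then raises the power of the determinant from $1$ to $3/2$. We therefore study

$$Z(t)=\mathbb E\big[\det(t-W')^{3/2}\mathbf 1\{W'<t\}\big],$$

and the corresponding probability measure for the eigenvalues $0<x_1<\dots<x_n$ of $t-W'$,

$$d\mathbb P_t\propto\prod_{i<j}(x_j-x_i)\prod_jx_j^{3/2}e^{-N(x_j-t)^2/4}\,dx.\tag{14}$$

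Without the determinant, the leading order is due to Dean and Majumdar [15], and the expansion at fixed $t$ was studied by loop equations in [16]. The recent preprint [17] on Tracy–Widom tails lets the wall approach the spectral edge. It uses the same parametrization as below, and also evaluates the loop equation at the zero of its linear coefficient. We need the version with the determinant, and we prove it directly.

For $t<2$ define $\ell\in(0,1)$, $k$ and $a$ by

$$t=3\ell-1/\ell,\qquad k=\ell^2,\qquad a=1/\ell-\ell.\tag{15}$$

Then $-da/dt\in[\frac12,1]$, so $a\asymp2-t$. For $\mathrm{Re}\,w>0$ put

$$r(w)=\sqrt{w(w+4\ell)},\qquad y(w)=\frac{(w-a)r(w)}w,\qquad s(w)=\frac{w+t-y(w)}2.\tag{16}$$

One checks that $wy^2=w(w+t)^2-4(w-\ell a^2)$. The function $s$ is the average of $(x+w)^{-1}$ in the Dean–Majumdar law on $[0,4\ell]$. We write $r_a=r(a)$. The large parameter of the problem is

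$$K=Nar_a\asymp Na^{3/2}(1+a)^{1/2}.$$

In Sections 4.1–4.3 we assume only that $K$ exceeds an absolute constant, and all implied constants are absolute. A bar denotes the mean under (14), and $\mathring F=F-\bar F$.

### 4.1 The loop equation

Let $S(w)=\sum_j(x_j+w)^{-1}$ and

$$U=S-\tfrac N2(w+t),\qquad U_0=-\tfrac N2y,\qquad R=U-U_0=S-Ns.$$

The density (14) vanishes on the boundary of its domain. Integration by parts along the vector field with components $x_j/(x_j+w)$ therefore gives

$$\mathbb E_t\big[(wU^2+3U-wU'-wU_0^2-\Theta)\,F\big]=-2\,\mathbb E_t\sum_j\frac{x_j}{x_j+w}\,\partial_jF.\tag{17}$$

Here $\Theta=N\sum_jx_j-N^2(t+\ell a^2)-Nt/2$ does not depend on $w$. Its mean determines $Z$, since

$$\partial_t\ln Z=\tfrac12\big(N^2\ell a^2+\tfrac32Nt+\bar\Theta\big).\tag{18}$$

The Hessian of minus the logarithm of (14) is at least $\mathrm{diag}\big(N/2+3/(2x_j^2)\big)$. The Brascamp–Lieb inequality [11] gives

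$$\mathrm{Var}\,F\le\tfrac23\,\mathbb E_t|DF|^2,\qquad|DF|^2=\sum_jx_j^2|\partial_jF|^2.\tag{19}$$

Applying (19) to $\mathring F^2$ and $\mathring F^4$, with Hölder's inequality, also gives $\|\mathring F\|_8\le C\|DF\|_8$.

### 4.2 Mean and covariance at the scale $a$

*The mean on the real axis.* For $w>0$ the function $\bar U$ is convex and decreases to $-\infty$. By (19), $\mathrm{Var}\,U(w)\le\frac23|\bar U'(w)|$. Put $u(\omega)=a\bar U(a\omega)/K$, $u_0(\omega)=aU_0(a\omega)/K$ and $\theta=a\bar\Theta/K^2$. Then (17) with $F=1$ reads

$$\omega u^2+\frac{3u+c(\omega)\,\omega|u'|}K=P(\omega)+\theta,\qquad P=\omega u_0^2=\frac{(\omega-1)^2}4\,\frac{a\omega+4\ell}{a+4\ell},\tag{20}$$

with $1\le c(\omega)\le5/3$. We claim that $\theta=O(1/K)$.

Setting $\omega=1$ gives $\theta\ge-9/(4K^2)$. Next, (20) gives $|u|\le C\sqrt{1+\theta_+}$ on $[\frac18,4]$. By convexity the same bound holds for $|u'|$ on $[\frac14,4]$. On the latter interval, therefore,

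$$\omega u^2=P+\theta+O\big(\sqrt{1+\theta_+}/K\big).$$

Suppose that $\theta\ge C_1/K$ with $C_1$ large. The error is then at most $\theta/2$, so $u$ has constant sign on $[\frac14,4]$.

- If $u<0$ there, monotonicity gives $2\theta\le u(\frac14)^2\le u(1)^2\le\frac32\theta$, which is impossible.
- If $u>0$ there, then $u$ has a zero $\omega_0>4$. Put $Y=P(\omega_0)+\theta\ge9/4$. Equation (20) at $\omega_0$ and convexity give $Y\le Cu(\omega_0/2)/K$. Equation (20) at $\omega_0/2$ gives $u(\omega_0/2)^2\le Y$, because $P$ increases on $[1,\infty)$. Hence $Y\le C/K^2$, which is impossible for large $K$.

This proves the claim. In particular $|u'(1)|\le C$ and $u(1)=O(K^{-1/2})$. Since $u$ decreases, $u(7/4)=u_0(7/4)+O(1/K)<0$.

*The mean in a disc.* Let $D_\varrho=\{|w-a|\le\varrho a\}$, $X(w)=a\mathring S(w)$ and $\mathcal K=\sum_ja^2/(x_j+a)^2$. We have $\bar{\mathcal K}\le K|u'(1)|\le CK$ and $|D\sqrt{\mathcal K}|\le1$. So $\|\sqrt{\mathcal K}\|_8\le C\sqrt K$.

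On $D_{3/4}$ we have $|x_j+w|\ge(x_j+a)/4$. Hence $u$ and $u'$ are bounded there, and $|DX(w)|^2\le C\mathcal K$, which gives $\|X(w)\|_8\le C\sqrt K$.

Equation (17) with $F=1$ now gives $u^2-u_0^2=O(1/K)$ on this disc. On its boundary circle $|u_0|$ is bounded below, and the sign was fixed at $\omega=7/4$. So $u-u_0=O(1/K)$ on the circle. By the maximum principle,

$$\bar R(w)=O(1/a)\quad\text{on }D_{3/4}.\tag{21}$$

*The covariance.* Take $F=\mathring S(v)$ in (17) and subtract the equation at $w=a$. This removes $\Theta$. The right side becomes

$$2\partial_v\Big[a\frac{\bar U(v)-\bar U(a)}{v-a}-w\frac{\bar U(v)-\bar U(w)}{v-w}\Big]=N(w-a)\,\partial_v\frac{r(v)-r(w)}{v-w}+O(a^{-2}).$$

The main term on the left is $-N(w-a)r(w)\,\mathbb E_t[\mathring S(w)\mathring S(v)]$. The remainder is the covariance of $S(v)$ with

$$w\mathring S^2+(2w\bar R+3)\mathring S-w\mathring S',$$

minus the same quantity at $w=a$.

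Fix $\varrho<\varrho'\le\frac34$. On $\partial D_\varrho$ we have $N|(w-a)r(w)|\asymp K$. Cauchy's estimate for $\mathring S'$ and the maximum principle in $w$ then give, for $v,w\in D_\varrho$,

$$\Big|\mathbb E_t[X(w)X(v)]+\frac{a^2}{r(w)}\partial_v\frac{r(v)-r(w)}{v-w}\Big|\le\frac CK\Big[1+\Big(1+\sup_{D_{\varrho'}}\|X\|_4^2\Big)\|X(v)\|_2\Big].\tag{22}$$

First use $(\varrho,\varrho')=(\frac23,\frac34)$, with $w$ the complex conjugate of $v$. This gives $\|X(v)\|_2^2\le C+C\|X(v)\|_2$, so $\|X\|_2\le C$ on $D_{2/3}$. On that disc

$$\|X\|_4\le\|X\|_2^{1/3}\|X\|_8^{2/3}\le CK^{1/3}.$$

With $(\varrho,\varrho')=(\frac12,\frac23)$ the right side of (22) is then $O(K^{-1/3})$. Write $p=1/a$ and $q=1/(a+4\ell)$. Taking $v=w=a$, we obtain

$$\mathrm{Var}\,S(a)=\tfrac18(p-q)^2+O(K^{-1/3}a^{-2}).$$

### 4.3 Calculation of the partition function

Equation (17) with $F=1$ can be written as

$$-N(w-a)r\,\bar R+\tfrac N2(wy'-3y)+Q(w)=\bar\Theta,\qquad Q=w\bar R^2+w\,\mathbb E_t\mathring S^2+3\bar R-w\bar R'.\tag{23}$$

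At $w=a$ it gives $\bar\Theta=Nr_a/2+Q(a)$. Consequently

$$\bar R=R_1+\frac{Q(w)-Q(a)}{N(w-a)r(w)},\qquad R_1=-\frac7{4w}+\frac1{4(w+4\ell)}+\frac{1-r_a/r(w)}{2(w-a)}.\tag{24}$$

On $D_{1/2}$ we have $Q=O(1/a)$, hence $\bar R=R_1+O(1/aK)$. Taylor expansion gives

$$R_1(a)=\tfrac12(q-3p),\qquad R_1'(a)=\tfrac1{16}(25p^2-2pq-7q^2).$$

Inserting these values and the variance into $Q(a)$, we find

$$\bar\Theta=\frac{Nr_a}2+\frac a{16}\big(13q^2-2pq-59p^2\big)+O(K^{-1/3}/a).\tag{25}$$

The integral of the error from $-\infty$ to $t$ is $O(K^{-1/3})$. The explicit terms of (18) are integrated using $dt=(1+3k)\,dk/(2k\ell)$. Define

$$\begin{aligned}F_0&=\tfrac14\Big(\ln k-\frac1k-5k+\frac32k^2+\frac92\Big),\\ F_1&=\tfrac18tr_a+\tfrac12\ln z_a,\qquad z_a=\frac{2k}{1+k+\ell r_a},\\ F_2&=-\tfrac34\ln k+\tfrac{59}{16}\ln(1-k)-\tfrac{13}{48}\ln(1+3k).\end{aligned}\tag{26}$$

Their $t$-derivatives are $\ell a^2/2$, $r_a/4$ and half the second term of (25). Therefore

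$$\ln Z=N^2F_0+N\big(\tfrac38t^2-\tfrac34+F_1\big)+F_2+c_N+O(K^{-1/3}),$$

with $c_N$ independent of $t$.

To find $c_N$, let $t\to-\infty$ at fixed $N$. The explicit terms become

$$-\tfrac14nNt^2-\tfrac12n(n+4)\ln|t|-\tfrac38N^2-\tfrac54N+o(1).$$

On the other hand, rescale the $x_j$ by $2/(N|t|)$. Dominated convergence and the Laguerre and Gaussian Selberg integrals [19] give

$$Z\sim e^{-nNt^2/4}\,|t|^{-n(n+4)/2}\,(N/2)^{-n(n+7)/4}\,(2\pi)^{-n/2}\;\frac{\mathsf G(\frac N2+\frac52)\,\mathsf G(\frac N2+2)}{\mathsf G(\frac52)},$$

where $\mathsf G$ is the Barnes function. We use $\mathsf G(\frac52)=2^{-23/24}\pi^{3/4}e^{3\zeta'(-1)/2}$ and

$$\ln\mathsf G(1+x+c)=\Big(\frac{(x+c)^2}2-\frac1{12}\Big)\ln x-\frac34x^2-cx+\frac{x+c}2\ln2\pi+\zeta'(-1)+o(1).$$

In $c_N$ all terms larger than $\ln N$ cancel. We obtain, *whenever $N\to\infty$ and $K\to\infty$,*

$$Z(t)\sim2^{-1/4}\pi\,e^{\zeta'(-1)/2}\,N^{71/24}\exp\Big\{N^2F_0+N\big(\tfrac38t^2-\tfrac34+F_1\big)+F_2\Big\}.\tag{27}$$

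### 4.4 Restoring the constraint

Parametrize $w>0$ by $z\in(0,1)$:

$$w=\frac{\ell(1-z)^2}z,\qquad r=\ell\Big(\frac1z-z\Big),\qquad s=\ell z+\frac{az}{1-z},\qquad\frac{dw}r=-\frac{dz}z.\tag{28}$$

The point $w=a$ corresponds to $z_a$. If $v$ corresponds to $z'$, then

$$\frac{r(v)-r(w)}{v-w}=\frac{1+zz'}{1-zz'}.$$

Given $\mu>0$, choose $w$, and hence $z$, by $s(w)=\mu$. In this subsection we assume that

*$t$ stays bounded, $K\to\infty$, $0<\mu\le1-\epsilon$, and $w\ge2a$.*

Since $z\le\mu$, the number $w$ is bounded below.

In (7), substitute $g_j\to g_j\sqrt{x_j/(x_j+w)}$. This is the exponential tilt of Bahadur and Rao [20]. With $V=\sum_jg_j^2/(x_j+w)$ it gives exactly

$$\Psi=Z(t)\,e^{Nw\mu/2}\,\mathbb E_t\big[e^{-\Sigma/2}J\big],\quad\Sigma=\sum_j\ln(x_j+w),\quad J=\mathbb E_g\big[e^{-w(N\mu-V)/2}\mathbf 1\{V<N\mu\}\big].\tag{29}$$

The Hessian bound $N/2$ implies Gaussian concentration [13]. So for real $v\ge w$ the variables $v^2\mathring S(v)$, $v^3\mathring S'(v)$ and $\mathring\Sigma$ are uniformly sub-Gaussian.

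*The mean of $\Sigma$.* For $v\ge w$, equation (17) gives $\bar U^2-U_0^2=O(N)$. Both $\bar U$ and $U_0$ are negative there, and $|U_0|\asymp Nv$. Hence $\bar R=O(1/v)$. Also $\bar R''=O(N/v^3)$, so interpolation on $[v,2v]$ gives $\bar R'=O(\sqrt N/v^2)$.

Thus $Q(v)=O(\sqrt N)$, while $Q(a)=O(1/a)=o(N)$. By (24), $\bar R=R_1+o(v^{-2})$ uniformly. We insert this into $\Sigma=n\ln w+\int_w^\infty(n/v-S(v))\,dv$ and integrate with the help of (28):

$$\bar\Sigma=N\Big[\ln\frac\ell z+\frac{kz^2}2-(1-k)z\Big]+\ln\frac{z(1+z)^{1/2}(1-zz_a)}{\ell(1-z)^{7/2}}+o(1).$$

*The fluctuations of $\Sigma$.* We follow Johansson's method [18]. Take $F=e^{\vartheta\mathring\Sigma}$ with $|\vartheta|\le\frac12$, and subtract (17) at $a$ from (17) at $v\ge w$. The factor multiplying $F$ on the left has mean zero. It equals $-N(v-a)r(v)\mathring S(v)$ up to an error whose $L^2$ norm is $O(1+K^{2/3}/a)=o(N)$. On the right, $-2\vartheta F$ is multiplied by

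$$v\frac{S(w)-S(v)}{w-v}-a\frac{S(w)-S(a)}{w-a}=\frac N2(v-a)\Big[1-\frac{r(v)-r(w)}{v-w}\Big]+O(\sqrt N),$$

again in $L^2$. Hence

$$\mathbb E_t[\mathring S(v)F]=-\frac\vartheta{r(v)}\,\frac{2zz'}{1-zz'}\,\bar F+o(v^{-2}).$$

Since $\mathring\Sigma=-\int_w^\infty\mathring S(v)\,dv$, integration gives $\partial_\vartheta\bar F=-2\vartheta\ln(1-z^2)\,\bar F+o(1)$. Therefore $\mathbb E_te^{-\mathring\Sigma/2}\sim(1-z^2)^{-1/4}$.

*The factor $J$.* We have $wV=\sum_jc_jg_j^2$ with $c_j=w/(x_j+w)\le1$. The estimates above give, in probability,

$$\sum_jc_j=Nw\mu+O(1),\qquad\sum_jc_j^2\sim Nw^2|s'(w)|=N\,\frac{(1-z)(1-2kz+kz^2)}{1+z}\asymp N.$$

Given the $x_j$, the characteristic function of $wV$ at $\xi$ has modulus at most $(1+4\xi^2)^{-\sum c_j^2/4}$. Fourier inversion thus upgrades the central limit theorem to uniform convergence of densities. It follows that $J\sim(\pi\sum_jc_j^2)^{-1/2}$ in probability.

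The same bound gives $\sqrt NJ\le C$ when $\sum_jc_j^2\ge cN$. The complementary event has exponentially small probability, and $J\le1$ always. So we may pass to the limit in (29):

$$\Psi(t,\mu)\sim Z(t)\,\frac{\mathcal A}{\sqrt{\pi N}}\,e^{N(1/2+\mathcal S)},\tag{30}$$

$$\mathcal S=\frac12\ln\frac z\ell-kz+\frac{kz^2}4,\qquad\mathcal A=(1-z)\Big[\frac\ell{z(1-zz_a)(1-2kz+kz^2)}\Big]^{1/2}.$$

## 5. Large deviations II: beyond the threshold

### 5.1 A uniform formula

Fix $\Gamma>0$. Combine (6), (8), (27) and (30), with $b=2m-t$ and $\mu=b/\tau$. Under the assumptions of Section 4.4,

$$q_N(t,m)\sim\mathcal C_N(t)\,e^{\mathcal F_N(t)},\qquad\mathcal C_N=\frac{e^{\zeta'(-1)/2}}{2^{1/4}\sqrt{\pi\tau}}\,N^{83/24}\,\mathcal A\,e^{F_2},\tag{31}$$

where

$$\mathcal F_N=N^2F_0+N(F_1+G),\qquad G=\tfrac14-\tfrac12\ln(1+\Gamma)+\tfrac38t^2-(t-m)^2-\frac{b^2}{2\Gamma}+\mathcal S.\tag{32}$$

We will show that Laplace's method applies to (31), in the following form.

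*Let $m$ range over a compact subset of $(-\infty,m_L)$, and put $t_+=2\min(1,m)$. For small $\epsilon>0$ and large $N$, the function $\mathcal F_N$ has exactly one critical point $t_N$ in $(t_+-\epsilon,t_+)$, and uniformly in $m$*

$$\boxed{\,p_N(m)\sim\mathcal C_N(t_N)\,\sqrt{\frac{2\pi}{|\mathcal F_N''(t_N)|}}\;e^{\mathcal F_N(t_N)}\,}\tag{33}$$

We first expand $G$. Differentiation gives $\partial_\mu\mathcal S=w/2$. The identity following (16) gives $w=\mu+1/\mu-t-\ell a^2/(\mu w)$. Since $z/\ell\sim\mu$ as $\mu\to0$,

$$\mathcal S=\frac12\ln\mu-\frac{t\mu}2+\frac{\mu^2}4-\frac{\ell a^2}2\int_0^\mu\frac{d\mu'}{\mu'w(\mu')}.\tag{34}$$

Put $\delta=2-t$. At $t=2$ we have $\mu w=(1-\mu)^2$, and $\ell a^2=\delta^2/4+O(\delta^3)$. For $1<m<m_L$ let $\mu_0=2(m-1)/\tau\in(0,1)$. Then

$$G=-\mathcal L_2+\tfrac12\Lambda\delta-\Delta\delta^2+O(\delta^3),$$

where

$$\Lambda=1-\mu_0+\frac{(1-\mu_0)^2}{\tau\mu_0},\qquad\Delta=\frac1{8(1-\mu_0)}+\frac{1-\mu_0^2}{4\tau^2\mu_0^2}.\tag{35}$$

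On the interval $(t_+-\epsilon,t_+)$ we have $\min(\delta,b)<\epsilon$. For small $\epsilon$, therefore, $\mu$ stays away from $1$ and $w\ge2a$. The function $G-\frac12\ln b$ is smooth up to the boundary. Moreover $-G'\asymp1/b$. For small $b$ this comes from the logarithm. Otherwise $\delta<\epsilon$, and it follows from the positive lower bound on $\Lambda$.

Also $F_0'\asymp\delta^2$, while $F_1'\asymp\sqrt\delta$ is small compared with $1/b$. So for large $N$ the derivative $\mathcal F_N'$ is positive at the left end of the interval and negative near the right end. At any of its zeros $N\delta^2b\asymp1$. In particular $\delta\ge cN^{-1/2}$ and $K\ge cN^{1/4}$, so (31) applies there.

Near such a zero,

$$\mathcal F_N''=-\frac{N^2(1-k)}2-\frac N{2b^2}+O(N\delta^{-1/2})\asymp-\Big(N^2\delta+\frac N{b^2}\Big),\qquad\mathcal F_N'''=O\Big(N^2+\frac N{b^3}\Big).$$

Every zero is thus a strict local maximum, so there is only one. The width $\varsigma=|\mathcal F_N''(t_N)|^{-1/2}$ is $o(\min(\delta,b))$, and $\varsigma^3\mathcal F_N'''=O(K^{-1}+N^{-1/2})$. Hence for every fixed $u$

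$$q_N(t_N+\varsigma u,m)\sim\mathcal C_N(t_N)\,e^{\mathcal F_N(t_N)-u^2/2}.$$

Rule (LC) completes the proof of (33).

### 5.2 The stretched exponential factor

Let $1<m<m_L$. From (26),

$$F_0=-\frac{\delta^3}{24}+\frac{\delta^4}{256}+O(\delta^5),\qquad F_1=-\frac{\delta^{3/2}}{3\sqrt2}+O(\delta^{5/2}),\qquad\mathcal Ae^{F_2}\sim\frac{2^{-13/24}(\delta/2)^{59/16}}{\sqrt{\mu_0(1-\mu_0)}}.$$

Substituting $\delta=2\sqrt{\Lambda/N}+uN^{-3/4}$ gives

$$\mathcal F_N=-N\mathcal L_2+\tfrac23(N\Lambda^3)^{1/2}-\tfrac23(N\Lambda^3)^{1/4}+\frac{\Lambda^2}{16}-4\Delta\Lambda+\frac14-\frac{(\Lambda^{1/4}u+1)^2}4+o(1).$$

By (LC), the integral over $t$ contributes $2\sqrt\pi\,\Lambda^{-1/4}N^{-3/4}$. The total power of $N$ is $\frac{83}{24}-\frac{59}{32}-\frac34=\frac{83}{96}$. This proves our main result: *for fixed $\Gamma>0$, formula (5) holds uniformly on compact subsets of $1<m<m_L$, with $\Lambda$ and $\Delta$ from (35) and*

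$$\boxed{\,C=\frac{2^{5/24}\,\Lambda^{51/32}}{\sqrt{\tau\mu_0(1-\mu_0)}}\,\exp\Big\{\frac{\zeta'(-1)}2+\frac14+\frac{\Lambda^2}{16}-4\Delta\Lambda\Big\}\,}\tag{36}$$

The calculation also identifies the mechanism. Conditionally on $M=m$, the variable $u$ converges to a Gaussian with mean $-\Lambda^{-1/4}$ and variance $2\Lambda^{-1/2}$. Since $\lambda_1<t$, the top of the spectrum is pushed below $2$ by at least $(2+o(1))\sqrt{\Lambda/N}$. This is much more than the Tracy–Widom scale $N^{-2/3}$, yet it is invisible in the rate function. The term of order $\sqrt N$ in (5) is the maximum over $\delta$ of the gain $N\Lambda\delta/2$ minus the cost $N^2\delta^3/24$.

### 5.3 Energies at which the rate is infinite

Fix $m<1$. Evaluate $\ell,k,a,r_a,F_0,F_1,F_2$ at $t=2m$, and put $d=\ell a^2$. For $b$ of order $1/N$, equations (32) and (34) give

$$\mathcal F_N(2m-b)=N^2F_0+N\Big(F_1+\frac{m^2}2+\frac14\Big)+\frac N2\ln\frac b\Gamma-\frac{N^2d\,b}2-\Upsilon(Nb)+o(1),$$

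where

$$\Upsilon(x)=\frac{(1-k)x^2}4+x\Big(\frac{r_a}4-\frac m2+\frac{\ell(1+k)}{2\tau}\Big).$$

In this range $\mathcal A\sim\sqrt{\tau/b}$. Set $b=(1+u/\sqrt N)/(Nd)$. The dependence on $u$ is $e^{-u^2/4}$, and (LC) gives

$$p_N(m)\sim\frac{2^{3/4}e^{\zeta'(-1)/2+F_2-\Upsilon(1/d)}}{\sqrt d}\;\frac{N^{59/24}}{(N\Gamma d)^{N/2}}\;\exp\Big\{N^2F_0+N\Big(F_1+\frac{m^2}2-\frac14\Big)\Big\}.\tag{37}$$

The leading term is the Dean–Majumdar rate and does not depend on the field. The presence of the field first shows in the term $-\frac12N\ln N$.

Finally, let $m=1+\frac12xN^{-1/3}$ with $x$ fixed. The relation $N\delta^2b\asymp1$ forces both $\delta$ and $b$ to be of order $N^{-1/3}$ at $t_N$. Writing $\delta=\xi N^{-1/3}$ in (33), we get

$$\frac{\ln p_N(m)}N=-\frac16\ln N+\frac34-\frac12\ln\Gamma+\max_{\xi>\max(0,-x)}\Big[\frac12\ln(x+\xi)-\frac{\xi^3}{24}\Big]+o(1).\tag{38}$$

This describes how the logarithmic divergence of (4) at $m=1$ is cut off.

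## 6. Conclusions and Open Problems

Formulas (10), (13) and (33) together give the density of the minimum with vanishing relative error at every fixed energy per spin and every nonzero field. The replica-symmetric prefactor is correct for $m>m_L$. For $1<m<m_L$, where replica symmetry is broken according to [3], it gives way to the stretched exponential factor in (5).

Several questions remain. We have not proved uniform matching in the ranges $N^{-1/3}\ll|m-m_L|\ll1$. For $m\le m_L$ we have kept $\Gamma$ fixed. The exact formula (6) relies on a global optimality test special to quadratic functions, and we do not know whether similar stretched exponential factors occur in mixed $p$-spin models. It would also be interesting to derive the terms of order $N^{1/2}$ and $N^{1/4}$ from the fluctuations around the marginal replica solution of [3].
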